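\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Complete characterization of nonlocal reversal of partial collapse measurement on mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite-dimensional bipartite states on which a partial collapse measurement of one subsystem can be undone by a heralded operation on the other. For two qubits we find the optimal success probability for every such state. Joint operations on many copies do not enlarge the class, even if a small error is allowed. Any such state with coherence between eigenspaces of the measurement violates a Bell inequality after local filtering. Finally, we derive a sharp, dimension-independent limit on the probability with which separable states can imitate the effect.
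\end{abstract}

\maketitle

A projective quantum measurement destroys the superposition that it probes. A general measurement need not do so. If the operator belonging to the observed outcome is invertible, a second measurement can restore the initial state with nonzero probability \cite{Ueda,Koashi}.

The standard example is the partial collapse measurement (PM), in which a detector that couples weakly to one basis state stays silent. Its reversal has been observed with superconducting qubits \cite{Katz} and with photons \cite{Kim}. When the reversal acts on the measured system, its optimal probability and its trade-off with information gain are known \cite{Koashi,Cheong}.

Entanglement allows the reversal to take place elsewhere. Elitzur and Dolev showed that a PM on one half of a Bell pair can be erased on the other half \cite{Elitzur}, and Xu \textit{et al.} realized this with photons \cite{Xu}. Jones \textit{et al.} used the same mechanism to compensate polarization dependent loss \cite{Jones18}, and optimized the compensating filter for particular decohered pairs \cite{Jones20}. Tzitrin \textit{et al.} showed that any local operator can be transferred across a pure state of full Schmidt rank \cite{Tzitrin}; their discussion of mixed states asks for all operations to be transferable at once. Mixed states on which one given observable has a twin on the other side were studied by Herbut and Damnjanovi\'c \cite{Herbut}. To our knowledge, it has remained unknown which mixed states allow a given PM to be reversed remotely, and whether doing so requires entanglement. In this paper we answer both questions, allowing the remote party any quantum operation. The work is theoretical.

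Let Alice and Bob share a state $\rho$. Alice obtains a measurement outcome with operator
\begin{equation}
M=\sum_{j=1}^k m_j\Pi_j,\qquad 1\ge m_1>\dots>m_k>0,
\end{equation}
where $\Pi_j$ projects on the eigenspace $A_j$. The PM of strength $p$ in Ref.~\cite{Xu} is $P_M=\mathrm{diag}(1,s)$ in the basis $\ket H,\ket V$, with $s=\sqrt{1-p}$ and $0<p<1$. We write
\[
\rho_{ij}=\Pi_i\rho\Pi_j,\qquad X_j=\Tr_A\,\rho_{jj},\qquad w_j=\Tr X_j,
\]
and omit eigenspaces with $w_j=0$. (An occupied eigenspace with $m_j=0$ would obviously forbid reversal.)

We call $\rho$ \textit{reversible} with probability $q>0$ if Bob has a completely positive (CP), trace nonincreasing map $\Lambda$ such that
\begin{equation}\label{rev}
\Lambda(M\rho M)=q\rho .
\end{equation}
Thus $q$ is the joint probability of Alice's outcome and Bob's success. For the Bell state, the filter $\mathrm{diag}(s,1)$ gives $q=1-p$. With $\cL=\Lambda/q$ and $\ell_j=1/m_j$, Eq.~(\ref{rev}) becomes
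\begin{equation}\label{eig}
\cL(\rho_{ij})=\ell_i\ell_j\,\rho_{ij},\qquad \ell_1<\dots<\ell_k .
\end{equation}
Conversely, a CP solution of Eq.~(\ref{eig}) with Kraus operators $K_\alpha$ gives a reversal with $q=\|\sum_\alpha K_\alpha^\dagger K_\alpha\|^{-1}$. Until Theorem 5 all dimensions are finite, and Bob's space $B$ is taken to be the support of $\rho_B$. Nothing is lost, since he can discard any output outside this support.

We first construct all solutions. Take an orthogonal decomposition $B=B_1\oplus\dots\oplus B_k$ into nonzero subspaces, with projectors $Q_j$. A \textit{core} is a positive operator $\omega$ supported on $\bigoplus_jA_j\otimes B_j$ with $\omega_B>0$. In a core, Bob holds a perfect record of $j$, so the filter $R=\sum_j\ell_jQ_j$ undoes $M$. This is the twin-observable situation of Ref.~\cite{Herbut}.

A \textit{cascade} for $\omega$ is a CP map $\cL$ on $B$ with two properties. Its Kraus operators are block upper triangular, $K_\alpha B_j\subset B_1\oplus\dots\oplus B_j$. Its diagonal part $\cL_0$, with Kraus operators $\sum_jQ_jK_\alpha Q_j$, satisfies $\cL_0(\omega_{ij})=\ell_i\ell_j\omega_{ij}$. For example, one can take
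\begin{equation}\label{free}
K_0=R+U_0,\qquad K_\alpha=U_\alpha\quad(\alpha\ge1),
\end{equation}
with arbitrary strictly block upper triangular $U_\alpha$.

Let $\cT_{ij}$ be the space of operators on $B$ whose only nonzero blocks $Q_\mu TQ_\nu$ have $\mu\le i$ and $\nu\le j$. Let $\cT_{ij}^-$ be the subspace in which the $(i,j)$ block also vanishes. We use the same symbols when the matrix entries are operators of Alice.

\textit{Theorem 1.} A state is reversible if and only if
\begin{equation}\label{normal}
\rho=\lim_{n\to\infty}\cL^n(M^n\omega M^n)
\end{equation}
for some core $\omega$ and cascade $\cL$. For every core and cascade the limit exists, is positive and nonzero, and solves Eq.~(\ref{eig}). Its blocks are
\begin{equation}\label{blocks}
\rho_{ij}=\omega_{ij}+(\ell_i\ell_j-\cL)^{-1}\big[\cL(\omega_{ij})-\ell_i\ell_j\omega_{ij}\big],
\end{equation}
where the inverse is taken on $\cT_{ij}^-$.

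\textit{Proof.} We use positivity to compare growth rates, as in Perron--Frobenius theory \cite{Evans}. Take a core and a cascade. Then $W_\mu=\Tr_A\,\omega_{\mu\mu}$ is positive definite on $B_\mu$, and $\cL_0(W_\mu)=\ell_\mu^2W_\mu$. For any sufficiently small $T=Q_\mu TQ_\nu$,
\[
\begin{pmatrix}W_\mu&T\\T^\dagger&W_\nu\end{pmatrix}\ge0 .
\]
Applying $\cL_0^n$ to each entry preserves positivity, so
\[
\|\cL_0^n(T)\|\le(\ell_\mu\ell_\nu)^n\sqrt{\|W_\mu\|\,\|W_\nu\|}.
\]
Hence $\cL_0$ has spectral radius at most $\ell_\mu\ell_\nu$ on the $(\mu,\nu)$ block. On this block, $\cL$ equals $\cL_0$ plus terms in $\cT^-_{\mu\nu}$. Therefore $\cL$ preserves $\cT_{ij}^-$ and is block triangular there, with spectral radius strictly below $\ell_i\ell_j$.

The bracket in Eq.~(\ref{blocks}) lies in $\cT_{ij}^-$, so the right-hand side is well defined. It is annihilated by $\ell_i\ell_j-\cL$. Since $(\cL/\ell_i\ell_j)^n\to0$ on $\cT_{ij}^-$, it is the limit of $(\cL/\ell_i\ell_j)^n(\omega_{ij})$, and it is the only eigenoperator with eigenvalue $\ell_i\ell_j$ in $\omega_{ij}+\cT_{ij}^-$. This proves that the limit (\ref{normal}) exists and solves Eq.~(\ref{eig}). It is a limit of positive operators, and its compression to $\bigoplus_jA_j\otimes B_j$ is $\omega\ne0$.

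Conversely, suppose that Eq.~(\ref{eig}) holds. Let $S_j$ be the support of $X_1+\dots+X_j$, with $S_0=0$. Because $\cL(X_j)=\ell_j^2X_j$, every $K_\alpha$ maps $S_j$ into itself. The inclusions $S_{j-1}\subset S_j$ are strict. This is clear for $j=1$. For $j>1$, equality would give $X_j\le C\sum_{i<j}X_i$ for some $C$. Applying $\cL^n$ then gives
\[
X_j\le C(\ell_{j-1}/\ell_j)^{2n}\sum_{i<j}X_i\to0,
\]
contrary to $w_j>0$.

Let $B_j$ be the orthogonal complement of $S_{j-1}$ in $S_j$, and set $\omega_{ij}=Q_i\rho_{ij}Q_j$. Then $\omega$ is a compression of $\rho$, hence positive. A vector of $B_j$ annihilated by $X_j$ is annihilated by $X_1,\dots,X_j$, and so is zero. Thus $Q_jX_jQ_j>0$ on $B_j$, and $\omega$ is a core.

The state $\rho$ is supported on $\bigoplus_jA_j\otimes S_j$, so $\rho_{ij}\in\omega_{ij}+\cT_{ij}^-$. The $(i,j)$ block of Eq.~(\ref{eig}) now reads $\cL_0(\omega_{ij})=\ell_i\ell_j\omega_{ij}$. Hence $\cL$ is a cascade, and the uniqueness shown above gives Eq.~(\ref{blocks}). \hfill$\square$

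Bob therefore needs at least $k$ levels. For $k\ge2$ the kernel of $\rho$ contains $A_1\otimes B_k$, so no state of full rank is reversible.

The class is larger than what a single filter can handle. One Kraus operator $K$ suffices exactly when the supports of the $X_j$ are linearly independent. Indeed, $KX_jK^\dagger=\ell_j^2X_j$ makes the support of $X_j$ invariant, and makes $K$ similar there to $\ell_j$ times a unitary. Invariant subspaces with disjoint spectra are independent. Conversely, for independent supports one sets $K=\ell_j$ on the $j$th support.

The classification contains only free parameters when $\dim B=k$ and all $\rho_{ij}\neq0$, as for two qudits with a nondegenerate PM and no vanishing coherence. Each $B_j$ is then spanned by one vector $\ket j$. By Eq.~(\ref{blocks}) all $\omega_{ij}\ne0$, so
\[
\sum_\alpha\bra iK_\alpha\ket i\,\bra jK_\alpha\ket j^*=\ell_i\ell_j .
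\]
The unit vectors $(\bra jK_\alpha\ket j/\ell_j)_\alpha$ thus coincide for all $j$, and a unitary change of Kraus representation brings $\cL$ to the form (\ref{free}). Moreover, the $\rho_{ij}$ supply a basis of the operators on $B$, with leading terms $\ket i\bra j$. Hence Eq.~(\ref{eig}) fixes $\cL$, and the optimal probability is exactly $\|\sum_\alpha K_\alpha^\dagger K_\alpha\|^{-1}$.

Next, we solve the two-qubit problem explicitly. Put $X=\bra H\rho\ket H$, $Y=\bra V\rho\ket V$ and $Z=\bra H\rho\ket V$. If $X$ or $Y$ vanishes, $P_M$ only rescales the state, so we exclude this case.

\textit{Theorem 2.} A two-qubit state is reversible for $P_M$ if and only if
\begin{equation}\label{two}
X=\proj x,\quad Z=\eta\ket x\bra y,\quad Y=\proj y+\gamma\proj x,
\end{equation}
with linearly independent vectors $x,y$, and with $0\le\eta\le1$, $\gamma\ge0$. Define
\[
c=\frac{|\langle x|y\rangle|}{\|x\|\,\|y\|},\qquad g=\gamma\frac{\|x\|^2}{\|y\|^2}.
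\]
The optimal probability is the largest $q\le s^2/(1+pg)$ with
\begin{equation}\label{opt}
(1-q)\,[s^2-(1+pg)q]\ge[\max(0,\,cs-c'q)]^2,
\end{equation}
where $c'=c$ if $\eta>0$ and $c'=\sqrt{c^2+pg}$ if $\eta=0$.

\textit{Proof.} Suppose that $\rho$ is reversible. The strict inclusion $S_1\subset S_2$ gives $X=\proj x$ and $\bra uY\ket u>0$ for a unit vector $u\perp x$. Put $y=Yu/\sqrt{\bra uY\ket u}$. Then $Y-\proj y$ is positive and annihilates $u$, so it equals $\gamma\proj x$ with $\gamma\ge0$. Positivity of $\rho$ gives $Z=\ket x\bra z$ with $\proj z\le Y$. Write $z=\eta y+\zeta x$, and choose the phase of $y$ so that $\eta\ge0$. Evaluating $\proj z\le Y$ on $u$ gives $\eta\le1$.

The equations for $X$ and $Y$ in Eq.~(\ref{eig}) say that
\[
\cL(\proj x)=\proj x,\qquad \cL(\proj y)=Y'/s^2,
\]
where $Y'=\proj y+p\gamma\proj x$. By Choi's criterion in the basis $x,y$, such a Hermiticity preserving map is CP exactly when
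\begin{equation}\label{choi}
\cL(\ket x\bra y)=\ket x\bra{y'}/s,\qquad\proj{y'}\le Y'
\end{equation}
for some vector $y'$. The remaining equation $\cL(Z)=Z/s$ becomes
\[
\eta y'=\eta y+(1-s)\zeta x .
\]
If $\eta=0$, then $\zeta=0$ and $y'$ is otherwise unconstrained. If $\eta>0$, then $y'=y+tx$ for some $t$. Evaluating the inequality in Eq.~(\ref{choi}) in the basis dual to $x,y$ gives $|1+t\epsilon|^2\le1+p\gamma|\epsilon|^2$ for all complex $\epsilon$. This forces $t=0$, so $y'=y$ and again $\zeta=0$. Thus Eq.~(\ref{two}) is necessary. The choice $y'=y$ shows that it is sufficient.

The map $q\cL$ is trace nonincreasing exactly when
\[
\begin{pmatrix}(1-q)\|x\|^2&\langle y|x\rangle-\frac qs\langle y'|x\rangle\\[2pt]
\text{c.c.}&\big[1-\frac{q(1+pg)}{s^2}\big]\|y\|^2\end{pmatrix}\ge0 .
\]
For $\eta>0$ we have $y'=y$. For $\eta=0$, the number $\langle y'|x\rangle$ ranges over the disk of radius $\bra xY'\ket x^{1/2}=\|x\|\|y\|\sqrt{c^2+pg}$, and we minimize the off-diagonal modulus. In both cases the diagonal entries and the determinant give the stated condition. \hfill$\square$

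Bob's operation for $y'=y$ has two Kraus operators. One is a filter, $x\mapsto x$, $y\mapsto y/s$. The other is a deliberate decay, $x\mapsto0$, $y\mapsto\sqrt{p\gamma}\,x/s$, which replaces the noise that Alice's measurement removed. For $\gamma>0$ no single filter works.

As an example, let Bob's half of $(\ket{HH}+\ket{VV})/\sqrt2$ suffer amplitude damping $V\to H$ with probability $0<\lambda<1$. Then $c=0$ and $g=\lambda/(1-\lambda)$, and the PM can be reversed exactly with optimal probability
\begin{equation}
q=\frac{(1-p)(1-\lambda)}{1-\lambda+p\lambda}.
\end{equation}
The PM that attenuates $\ket H$ instead cannot be reversed on this state at any strength, because $Y$ has rank two.

The criterion (\ref{two}) does not depend on $p$. This is special to two qubits: if Bob has a qutrit, a strong PM can be reversible although a weak one is not. Up to normalization, take
\begin{gather*}
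X=\proj0+\proj2,\qquad Z=\ket0\bra1+\proj2,\\
Y=\proj1+\tfrac32X .
\end{gather*}
A reversal provides a positive operator $E=s^2\cL^\dagger(\proj2)$ with $\Tr\,EX=s^2$, $\Tr\,EZ=s$ and $\Tr\,EY=\frac32$. Writing $e=E_{00}$, these equations give $E_{22}=s^2-e$, $E_{10}=s(1-s)+e$ and $E_{11}=\frac32(1-s^2)$. Positivity requires $0<e\le s^2$ and
\[
\tfrac32(1-s^2)e\ge[s(1-s)+e]^2\ge4s(1-s)e ,
\]
so $s\le3/5$. Conversely, for $s\le3/5$ the choice $e=\min\{s^2,s(1-s)\}$, $E_{02}=E_{12}=0$ makes $E$ positive. Adding $T\mapsto s^{-2}\Tr(ET)\proj2$ to the map of Theorem 2 on levels $0,1$ then solves Eq.~(\ref{eig}). This state is therefore reversible precisely for $p\ge16/25$.

One may ask whether states outside Theorem 1 can be recovered approximately from many copies. We use the fidelity $F(X,Y)=\|\sqrt X\sqrt Y\|_1$. Suppose that Alice obtains $M$ on each of $n$ copies. Let $f_n$ be the largest fidelity with $\rho^{\otimes n}$ that Bob can reach by a joint heralded operation, with any nonzero probability.

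\textit{Theorem 3.} For all $n$, $f_n=f_1^n$. Moreover, $f_1=1$ if and only if $\rho$ is reversible.

\textit{Proof.} Let $\rho_M$ be the normalized state after the measurement, and let $\phi$ be a purification of its marginal on $B$, using a copy $B'$ of $B$. It has full Schmidt rank. Since purifications are related by isometries, $\rho_M=(\mathcal N\otimes\mathrm{id})(\phi)$ for a channel $\mathcal N$ from $B'$ to $A$. Bob's operations commute with $\mathcal N$. By Choi's correspondence they turn $\phi^{\otimes n}$, after normalization, into an arbitrary state $\tau$ on $(B'B)^{\otimes n}$. Hence
\[
f_n=\max_\tau F\big((\mathcal N\otimes\mathrm{id})^{\otimes n}(\tau),\rho^{\otimes n}\big).
\]
The maximum is attained, which proves the second claim. The maximum output fidelity $\max_{\tau,\tau'}F(\Phi(\tau),\Psi(\tau'))$ of two CP maps is multiplicative under tensor products (Sec.~3.3 of Ref.~\cite{Watrous}). Applying this to $\Phi=\mathcal N\otimes\mathrm{id}$ and the constant channel with output $\rho$ proves the first claim. \hfill$\square$

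Thus every state is either exactly reversible copy by copy, or has a reversal fidelity that decays exponentially with $n$ under all collective strategies.

We now turn to nonlocality. Reversibility alone cannot imply entanglement, since Eq.~(\ref{two}) with $\eta=0$ is separable. That state, however, has no coherence on which the PM could act. In finite dimensions this is the only exception.

\textit{Theorem 4.} If $\rho$ is reversible and $\rho_{ij}\ne0$ for some $i\ne j$, then $\rho$ violates the Clauser--Horne--Shimony--Holt (CHSH) inequality $S\le2$ after local filtering. In particular, it is entangled and distillable.

\textit{Proof.} By Eq.~(\ref{blocks}), $\omega_{ij}\ne0$. The state is supported on the spaces $A_\nu\otimes B_\mu$ with $\mu\le\nu$, on which $M\otimes R$ equals $\ell_\mu/\ell_\nu$. Therefore
\[
(M\otimes R)^n\rho\,(M\otimes R)^n\to\omega ,
\]
a limit of the kind used in quasidistillation \cite{Horodecki99}. Choose unit vectors $a_i\in A_i$, $b_i\in B_i$, $a_j\in A_j$, $b_j\in B_j$ with $\bra{a_ib_i}\omega\ket{a_jb_j}>0$, and project each side onto its two vectors. This turns $\omega$ into a two-qubit state supported on $\ket{a_ib_i}$ and $\ket{a_jb_j}$, with $\langle\sigma_z\otimes\sigma_z\rangle=1$ and $\langle\sigma_x\otimes\sigma_x\rangle=C>0$. The settings $\sigma_z,\sigma_x$ for Alice and $(\sigma_z\pm C\sigma_x)/\sqrt{1+C^2}$ for Bob give $S=2\sqrt{1+C^2}>2$. By continuity the violation occurs at finite $n$. Every entangled two-qubit state is distillable \cite{Horodecki97}. \hfill$\square$

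The filters cannot be omitted. Hirsch \textit{et al.} \cite{Hirsch} proved that the state
\begin{align*}
\tfrac14\big[\,&r\Psi_-+(2-r)\proj0\otimes\tfrac I2\\
&+r\,\tfrac I2\otimes\proj0+(2-r)\proj{00}\,\big],
\end{align*}
with $\Psi_-$ the singlet, has a local model for all nonsequential measurements when $0<r\le1/2$. With $\ket H=\ket1$ on Alice's side, it has the form (\ref{two}) with $\eta>0$. Exact nonlocal reversal is therefore possible on a state that violates no Bell inequality directly.

Theorem 4 assumes exact reversal and finite dimensions. Our last result removes both assumptions by taking the success probability into account. Define the overlap of Bob's conditional states and the coherence by
\[
c_{ij}=\frac{F(X_i,X_j)}{\sqrt{w_iw_j}},\qquad v_{ij}=\frac{\|\rho_{ij}\|_1}{\sqrt{w_iw_j}}\qquad(i\ne j).
\]

\textit{Theorem 5.} Let Bob's dimension be finite or infinite. Every reversal satisfies $q\le m_k^2$ and
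\begin{equation}\label{dual}
c_{ij}^2+\frac{q\,(m_i-m_j)^2}{(m_im_j-q)^2}\le1 .
\end{equation}
If $\rho$ is separable, then also
\begin{equation}\label{class}
v_{ij}^2+\frac{q\,(m_i-m_j)^2}{(m_im_j-q)^2}\le1 .
\end{equation}
For every $0<q<m_k^2$, one separable state attains equality in both relations for all pairs $i\ne j$.

More generally, let $\Lambda(M\rho M)=q\rho'$ for a state $\rho'$ with weights $w_j'$, and put $\varepsilon=\sqrt{2-2F(\rho,\rho')}$. Then
\begin{multline}\label{robust}
(m_im_j-q)\,F(X_i,X_j)\\
\le\sqrt{(m_i^2w_i-qw_i')(m_j^2w_j-qw_j')}+q\varepsilon .
\end{multline}
For separable $\rho$ the same holds with $\|\rho_{ij}\|_1$ in place of $F(X_i,X_j)$.

\textit{Proof.} The fidelity satisfies $F(aX,bY)=\sqrt{ab}\,F(X,Y)$, is additive on direct sums, and does not decrease under channels. It is therefore superadditive. By Uhlmann's theorem it is the largest overlap of purifications, one of which may be fixed \cite{Watrous}.

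Let $X_j'$ be the conditional operators of $\rho'$, so that $\Lambda(X_j)=qX_j'/m_j^2$. Taking traces gives $qw_j'\le m_j^2w_j$. As in bounds on state separation \cite{Chefles}, we complete $\Lambda$ to a channel by adding an orthogonal failure flag. Monotonicity gives
\begin{multline}\label{mono}
m_im_jF(X_i,X_j)\le qF(X_i',X_j')\\
+\sqrt{(m_i^2w_i-qw_i')(m_j^2w_j-qw_j')}.
\end{multline}

To obtain Eq.~(\ref{robust}), it suffices to show that $F(X_i',X_j')\le F(X_i,X_j)+\varepsilon$. Choose purifications with $\langle\xi_i'|\xi_j'\rangle=F(X_i',X_j')$. For $l=i,j$, choose a purification $\xi_l$ of $X_l$ with $\langle\xi_l|\xi_l'\rangle=F(X_l,X_l')$. Put $\Delta_l=\xi_l'-\xi_l$ and $\bar\xi_l=(\xi_l+\xi_l')/2$. Measuring the eigenspace index and discarding Alice gives $F(\rho,\rho')\le\sum_lF(X_l,X_l')$. Hence
\[
\|\Delta_i\|^2+\|\Delta_j\|^2\le\sum_{l=1}^k\big[w_l+w_l'-2F(X_l,X_l')\big]\le\varepsilon^2 .
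\]
Also $\|\bar\xi_i\|^2+\|\bar\xi_j\|^2\le1$. By the Cauchy--Schwarz inequality,
\[
\big|\langle\xi_i'|\xi_j'\rangle-\langle\xi_i|\xi_j\rangle\big|
=\big|\langle\Delta_i|\bar\xi_j\rangle+\langle\bar\xi_i|\Delta_j\rangle\big|\le\varepsilon .
\]
Since $|\langle\xi_i|\xi_j\rangle|\le F(X_i,X_j)$, Eq.~(\ref{robust}) follows.

For $\rho'=\rho$ we get $q\le m_k^2<m_im_j$. Equation (\ref{dual}) then follows from Eq.~(\ref{robust}) and the identity
\[
(m_im_j-q)^2-(m_i^2-q)(m_j^2-q)=q(m_i-m_j)^2 .
\]

Now let $\rho=\sum_\alpha\proj{a_\alpha}\otimes\proj{b_\alpha}$ with unit vectors $b_\alpha$. The triangle inequality and superadditivity give
\[
\|\rho_{ij}\|_1\le\sum_\alpha\|\Pi_ia_\alpha\|\,\|\Pi_ja_\alpha\|\le F(X_i,X_j).
\]
By continuity this extends to all separable states. It proves Eq.~(\ref{class}) and the separable form of Eq.~(\ref{robust}), which is trivial when $q\ge m_im_j$.

For sharpness, take a vector $a$ with all $\Pi_ja\ne0$, and consider the separable ladder state
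\begin{equation}\label{ladder}
\rho=\sum_{n=0}^\infty q^n\,M^{-n}\proj aM^{-n}\otimes\proj n .
\end{equation}
For $q<m_k^2$ it can be normalized by scaling $a$. Alice's measurement lowers each power of $M^{-1}$ by one. Bob's contraction $\sum_{n\ge1}\ket{n-1}\bra n$ therefore returns exactly $q\rho$. Summing geometric series gives
\begin{gather*}
w_j=\frac{\|\Pi_ja\|^2}{1-q/m_j^2},\\
\|\rho_{ij}\|_1=F(X_i,X_j)=\frac{\|\Pi_ia\|\,\|\Pi_ja\|}{1-q/(m_im_j)},
\end{gather*}
which is equality in Eqs.~(\ref{dual}) and (\ref{class}). \hfill$\square$

The ladder state shows that finite dimension is essential in Theorem 4. A classical register can imitate exact nonlocal reversal, and truncating it to $d$ levels leaves an infidelity of only $O[(q/m_k^2)^d]$. What separable states cannot do is reverse the PM efficiently. For $P_M$ and coherence $v$, the best separable probability is exactly the solution $q\le s^2$ of
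\begin{equation}
\frac{\sqrt q\,(1-s)}{s-q}=\sqrt{1-v^2}.
\end{equation}
It tends to zero as $v\to1$, whereas the Bell state has $v=1$ and $q=1-p$. At $p=1/2$ and $v=0.95$, for example, separable states reach only $q\approx0.24$. Equation (\ref{robust}) extends this benchmark to imperfect reversal, although we do not claim that it is tight for $\varepsilon>0$. The bound $q\le m_k^2$ also shows that remote reversal never beats the optimal state-independent local reversal of Ref.~\cite{Koashi}.

In conclusion, we have extended nonlocal reversal from Bell pairs and single filters to a classification of all finite-dimensional states under arbitrary remote operations, with the optimal probability for every two-qubit state. Collective operations do not enlarge this class, and its coherent members all have Bell nonlocality after filtering. In any dimension, a reversal whose probability violates Eq.~(\ref{class}) certifies entanglement, and that threshold cannot be lowered.

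\end{document}
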